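\documentclass[twocolumn, amsmath, amssymb]{revtex4}
\newcommand{\Rey}{\mathit{Re}}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\title{Exact Scaling of the Resistance of Self-Affine Fracture Joints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the hydraulic resistance of a joint between two matching
fractional Brownian walls, with no lubrication approximation and no
small-scale cutoff. Let $w$ be the opening, $\ell$ the topothesy and $h$
the Hurst exponent. For $w\gg\ell$ we prove, in two and three dimensions,
that the correction to the cubic law has a sharp transition at $h=1/2$. It
is proportional to $(\ell/w)^{2-2h}$ above this value, to
$(\ell/w)\ln(w/\ell)$ at it, and to $\ell/w$ below it. The first two
amplitudes are explicit and the third is fixed by a half-space problem. In
two dimensions the law extends to Navier-Stokes flow up to the energy
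stability limit of Poiseuille flow, and inertia changes the amplitude only
for $h>1/2$. For $w\ll\ell$ the two-dimensional flux is proportional to
$w^{4/h-1}$.
\end{abstract}
\maketitle

Water, oil and contaminants cross tight rock mainly along its fractures.
Reservoir models usually give each fracture the conductance of two flat
plates, which is proportional to the cube of the opening. Real fracture
walls, however, are {\it self-affine} \cite{Man84}. The height difference
over a distance $r$ is typically $\ell^{1-h}r^h$, where $h$ is the Hurst
exponent and the topothesy $\ell$ is the scale on which slopes are of order
one. Exponents near $0.8$ are common, but values on both sides of $1/2$
have been reported (see \cite{Sey20}). Such a wall has no tangent plane and
does not stay close to any plane, so its effect on the flow is hard to
control.

In a fracture {\it joint}, two matching walls are pulled apart by a
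distance $w$ without shear. Its hydraulic resistance is
$G=-\Delta P\,w^2/\mu VL$, where $\Delta P/L$ is the mean pressure
gradient, $\mu$ the viscosity and $V$ the mean velocity. Flat walls give
$G=12$. By dividing the joint into nearly straight segments, Drazer and
Koplik \cite{Dra00,Dra02} argued that $G-12\propto(\ell/w)^{(2-2h)/h}$ for
long joints with $w\gg\ell$, in two and three dimensions. Andrade
{\it et al.} \cite{And06} then found in two-dimensional simulations that
the dependence of $G$ on $h$ changes near $h=1/2$, and related this to the
change from anti-correlated to correlated walls. The segment argument has
no such feature. Later descriptions rest on tortuosity models, with a
tortuosity that scales as $w^{h-1}$ \cite{Jin17} or is measured at the
numerical resolution \cite{Sey20}. Second-order perturbation theory is
classical for smooth corrugations \cite{Wan79}. For a single wall it gives
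the roughness spectrum weighted by the wave number, but the error bound of
Kamrin {\it et al.} \cite{Kam10} needs bounded slope and curvature, and
they note that the sum can diverge. Rigorous wall laws \cite{Bas08} allow
random or non-Lipschitz roughness, confined to a thin layer about a smooth
boundary.

Inertia is measured by the Reynolds number $\Rey=\rho Vw/\mu$, with $\rho$
the density. Its first effect on $G$ is quadratic in $\Rey$ \cite{Mei91},
and for self-affine joints it has been described by fits to simulations
\cite{Skj99,And06,Sey20}. Here we derive the asymptotic resistance from the
equations of motion. We prove that the crossover at $h=1/2$ corresponds to
a true change of scaling law, and that the exponent of
Refs.~\cite{Dra00,Dra02} is not the asymptotic one for any $h$. We then
show that the same threshold decides whether inertia enters the leading
correction.

The joint is the infinite region $\Omega=\{f(x)<y<f(x)+w\}$, with
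$x\in\mathbb{R}^n$. It is two-dimensional for $n=1$ and three-dimensional
for $n=2$. The wall $f$ is a centered Gaussian field with
\begin{equation}
\E[f(x)-f(x')]^2=\ell^{2-2h}|x-x'|^{2h},\quad 0<h<1.
\end{equation}
We use units with $w=V=1$, restoring $w$ only in the results, and put
$\epsilon=\ell^{1-h}$, $s=y-f(x)$ and $d=\min(s,1-s)$. Filtering $f$ with a
Fourier multiplier $m({\bf k})=O(\min(k,1))$, where $k=|{\bf k}|$, gives a
stationary Gaussian field of variance
\begin{equation}
\epsilon^2c_n\int_0^\infty\overline{|m|^2}\;k^{-1-2h}\,dk .
\label{spec}
\end{equation}
The bar is the average over directions, and
\[
c_1=\frac{\Gamma(1+2h)\sin\pi h}{\pi},\quad
c_2=\frac{\sqrt\pi\,\Gamma(1+h)}{\Gamma(h+1/2)}\,c_1 .
\]

The flow obeys
\begin{equation}
\Rey\;u\cdot\nabla u=-\nabla p+\nabla^2u,\qquad\nabla\cdot u=0,
\label{NS}
\end{equation}
with no slip at the walls. We call a field {\it stationary} if it is a
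function of the wall that is carried along when the wall is translated. For
such a field we write $\langle a\rangle=\E\int_f^{f+1}a\,dy$,
$\|a\|_p=\langle|a|^p\rangle^{1/p}$ and $\|a\|=\|a\|_2$. A velocity is
{\it admissible} if it is stationary, divergence free, locally in $H^1$ and
zero outside $\Omega$, has $\|\nabla u\|<\infty$, and has mean horizontal
flux equal to the unit vector $e$ along $x_1$. Since the work of the
pressure balances the dissipation, $G=\|\nabla u\|^2$. At $\Rey=0$ the flow
is the admissible field that minimizes this quantity. This is the usual
variational definition for a statistically homogeneous medium \cite{Rub89}.

Our main result is that at $\Rey=0$, for $n=1,2$ and $w/\ell\to\infty$,
\begin{equation}
G-12\simeq
\begin{cases}
A(h)\,(\ell/w)^{2-2h}, & h>1/2,\\
A_*\,(\ell/w)\ln(w/\ell), & h=1/2,\\
72\,b(h)\,\ell/w, & h<1/2,
\end{cases}
\label{wide}
\end{equation}
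where $\simeq$ means that the ratio tends to one. Here $A_*=144/\pi$ for
$n=1$ and $A_*=54$ for $n=2$, while
\begin{equation}
A(h)=c_n\int_0^\infty K(k)\,k^{-1-2h}\,dk .
\label{A}
\end{equation}
The kernel is $K=K_\parallel$ for $n=1$ and $K=(K_\parallel+K_\perp)/2$ for
$n=2$, with
\begin{equation}
\begin{split}
K_\parallel&=144\,\frac{k\cosh k-\sinh k}{k+\sinh k},\\
K_\perp&=72\,k\coth(k/2)-144 .
\end{split}
\label{K}
\end{equation}
The last amplitude is finite and positive, and is given by
\begin{equation}
b(h)=\min\;\E\int_f^\infty|\nabla u-e\otimes e_y|^2\,dy .
\label{b}
\end{equation}
The minimum is over stationary, divergence-free, locally $H^1$ fields that
vanish below a single wall with $\ell=1$, and
$(\nabla u)_{ij}=\partial_ju_i$. In the opposite limit $w/\ell\to0$ we
find, for $n=1$ and every $h$,
\begin{equation}
G\simeq B(h)\,(\ell/w)^{4(1-h)/h},\qquad 0<B(h)<\infty .
\label{narrow}
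\end{equation}

For $n=1$ these laws extend to finite $\Rey$. Let $U(z)=6z(1-z)$, and
define the energy stability limit of Poiseuille flow by
\begin{equation}
\frac{1}{\Rey_E}=\sup\frac{\int U(y)\,(v\cdot\nabla v)\cdot e}
{\int|\nabla v|^2},
\label{Orr}
\end{equation}
over plane divergence-free $v\in H^1_0$ in the flat strip. Its value is
$\Rey_E\approx117$ \cite{Orr07}. For fixed $\Rey<\Rey_E$, Eq.~(\ref{wide})
holds for every statistically stationary solution of Eq.~(\ref{NS}) with
unit flux and finite mean dissipation. The amplitudes $A_*$ and $b$ are
{\it unchanged}. In Eq.~(\ref{A}) the kernel becomes
\begin{equation}
K=K_\parallel+\int_0^1|D^2g|^2dz,\qquad D^2=\partial_z^2-k^2,
\label{KRe}
\end{equation}
where $g=g'=0$ at $z=0,1$, and $g$ solves the Orr-Sommerfeld equation
\begin{equation}
D^4g=ik\Rey\,(UD^2+12)(a_\parallel+g),
\label{OS}
\end{equation}
with $a_\parallel$ given in Eq.~(\ref{lin}). Equation~(\ref{narrow}) holds
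up to constant factors at {\it every} fixed $\Rey$.

We begin the derivation with three tools. Constants $C$ may depend on $h$,
on $\Rey$ and on the order of a moment, but not on $\ell$. For a random
variable we write $|Z|_p=(\E|Z|^p)^{1/p}$. The divergence of a stationary
field that vanishes outside $\Omega$ has zero mean, so we may integrate by
parts. The first tool is Hardy's inequality on vertical lines,
\begin{equation}
\|v/d\|\le2\|\nabla v\|,
\label{hardy}
\end{equation}
valid when $v$ vanishes outside $\Omega$. For the second, let
$S=U'(s)\,e\otimes e_y$. Integration in $y$ gives
$\langle S:\nabla v\rangle=12\langle v_1\rangle$ and $\|S\|^2=12$. Hence
every admissible field satisfies
\begin{equation}
\|\nabla u\|^2=12+\|\nabla u-S\|^2 .
\label{square}
\end{equation}
The excess resistance $X=G-12$ is thus a squared distance, and an
approximation of $\nabla u$ to first order will determine it.

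The third tool is a flow that fits any wall. A horizontal vector $\psi$
generates the divergence-free field
$u[\psi]=(\partial_y\psi,-\nabla_x\cdot\psi)$, which has flux $e$ if
$\psi=0$ below the joint and $\psi=e$ above it. Let $d_-$ and $d_+$ be the
Euclidean distances to the lower and upper rock. We regularize them
\cite{Ste70} as
\[
D_\pm({\bf r})=\int\varrho\Big(\frac{{\bf r}-{\bf r}'}{d_\pm({\bf r}')}\Big)
\frac{d{\bf r}'}{d_\pm({\bf r}')^{n}},
\]
with $\varrho$ a smooth bump of radius $1/2$. Then $D_\pm$ is comparable to
$d_\pm$ and $|\nabla^jD_\pm|\le Cd_\pm^{1-j}$. Following Hopf \cite{Hop41},
we set $\psi_0=\Theta(\nu\ln(D_-/D_+))\,e$ and $u_0=u[\psi_0]$. Here
$\Theta$ rises smoothly from $0$ to $1$ on $[-1,1]$, and the small number
$\nu$ will depend only on $\Rey$. The two distances are comparable wherever
$\psi_0$ varies, so for $j=1,2$
\begin{equation}
|\nabla^j\psi_0|\le\frac{C_\nu}{(d_-+d_+)^{j}},\quad
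|u_0|\le\frac{C_0\nu}{\min(d_-,d_+)},
\label{hopf}
\end{equation}
with $C_0$ absolute. Let $H$ be the H\"older seminorm of order $h/2$ of $f$
on the unit ball about $x$. If $d_-+d_+\le1/2$, the values of $f$ at the
two nearest wall points differ by at least $1/2$, so
$H(d_-+d_+)^{h/2}\ge1/2$. Since $H$ has Gaussian tails,
$\sup_y(d_-+d_+)^{-1}$ has all moments bounded uniformly in $\ell\le1$.

The narrow law (\ref{narrow}) now follows by scaling. For $n=1$ the flux is
independent of $x$, and equals one almost surely because the increments of
$f$ are ergodic. Every admissible field therefore has a stream function
that rises from $0$ to $1$. With $\xi=\epsilon^{-1/h}$, the wall $f(\xi x)$
has unit topothesy. In that fixed ensemble,
\begin{equation}
\xi^4G=\min\,\langle\psi_{xx}^2+2\xi^2\psi_{xy}^2+\xi^4\psi_{yy}^2\rangle .
\end{equation}
This is finite by Eq.~(\ref{hopf}), and it decreases to
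$B=\inf\langle\psi_{xx}^2\rangle$ as $\xi\to0$. For a set of heights of
measure $(|f(1)-f(0)|-1)_+$, the horizontal segment $0\le x\le1$ starts in
one rock and ends in the other. On it $\psi$ changes by one and has zero
slope at both ends, so $\int\psi_{xx}^2dx\ge12$. Thus
$B\ge12\,\E(|f(1)-f(0)|-1)_+>0$, which proves Eq.~(\ref{narrow}).

Next we turn to wide joints, $\ell\to0$, and build an accurate trial flow.
We allow $0\le\Rey<\Rey_E$ if $n=1$, and take $\Rey=0$ if $n=2$. The linear
response of Poiseuille flow to a displacement $e^{i{\bf k}\cdot x}$ of both
walls has a potential $\Psi(z)e^{i{\bf k}\cdot x}$ and a pressure
$\Pi(z)e^{i{\bf k}\cdot x}$, with $\Psi=0$ and $\Psi'=-U'e$ at $z=0,1$.
Split $e=e_\parallel+e_\perp$ along and across ${\bf k}$. At $\Rey=0$ this
is the corrugated-plate problem \cite{Wan79}, and substitution shows that
$\Psi=a_\parallel e_\parallel+a_\perp e_\perp$, where
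\begin{equation}
\begin{split}
a_\parallel&=-6\,\frac{z\sinh k(1-z)+(1-z)\sinh kz}{k+\sinh k},\\
a_\perp&=-12\,\frac{\sinh(kz/2)\,\sinh(k(1-z)/2)}{k\sinh(k/2)},\\
\Pi&=-12ik_1\,\frac{\sinh kz-\sinh k(1-z)}{k+\sinh k}.
\end{split}
\label{lin}
\end{equation}
At $\Rey>0$ we add $g$ to $\Psi$, and we add
$D^2g'/ik-\Rey(U\Psi'-U'\Psi)$ to $\Pi$. Negative wave numbers follow by
complex conjugation.

To bound $g$, note that the source $k(UD^2+12)a_\parallel$ in
Eq.~(\ref{OS}) has $L^2$ norm at most $C\min(k^3,k^{1/2})$. For small $k$
this holds because $a_\parallel=-U+O(k^2)$. For large $k$ the source is of
size $k$ in layers of thickness $1/k$. By Eq.~(\ref{Orr}), the real part of
the quadratic form of Eq.~(\ref{OS}) is at least
$(1-\Rey/\Rey_E)\int|D^2g|^2$. So $g$ exists, is unique, and
$(1+k)^2D^2g$ is bounded in $L^2$ by $C$ times the source. The $H^4$
estimate for the clamped biharmonic problem in a strip gives the same bound
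for $(1+k)^{4-j}\partial_z^jg$, $j\le4$. By interpolation,
\begin{equation}
(1+k)^{3-j}|\partial_z^jg|\le C\min(k^3,1),\qquad j\le3 .
\label{gbound}
\end{equation}

Let $W=u[\Psi e^{i{\bf k}\cdot x}]$ be the velocity of one mode. Its
contribution to $\nabla u-S$ has amplitude
$\hat T=e^{-i{\bf k}\cdot x}\nabla W-12\,e\otimes e_y$, and
$\int_0^1|\hat T|^2dz=\int_0^1|\nabla W|^2dz-144$. At $\Rey=0$, integration
by parts reduces the last integral to
\[
|e_\parallel|^2\,[a_\parallel'D^2a_\parallel]_0^1
+|e_\perp|^2\,[a_\perp'a_\perp'']_0^1 .
\]
The clamped function $g$ adds $\int|D^2g|^2$, with no cross term because
$D^4a_\parallel=0$. Inserting Eq.~(\ref{lin}) gives the kernels (\ref{K})
and (\ref{KRe}):
\begin{equation}
\int_0^1\overline{|\hat T|^2}\,dz=K(k).
\label{TK}
\end{equation}

The linear response cannot be used as it stands, since the wall has
infinite slope. We use it in coordinates that follow the wall smoothed over
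the distance to it, a device borrowed from the theory of Lipschitz domains
\cite{Dah86}. Put $t=z(1-z)$. Let $F$, $\varphi$, $p_1$ and $T$ be the
functions of $(x,z)$ obtained by filtering $f$ with
\[
e^{-k^2t^2},\qquad\Psi+Ue^{-k^2t^2}e,\qquad\Pi,\qquad\hat T,
\]
respectively. With $q=(\partial_z\varphi,-\nabla_x\cdot\varphi)$, define
\begin{equation}
\begin{split}
\sigma={}&\frac{|F-f|}{t}+\sum_{j=1}^3t^{j-1}|\nabla^jF|
+\frac{|\varphi|}{t^2}+\frac{|\nabla\varphi|}{t}\\
&+|\nabla q|+t|\nabla^2q|+|p_1|+t|\nabla p_1|+|T| .
\end{split}
\label{sigma}
\end{equation}
Every term here has a multiplier bounded by $C\min(k,1/t)$. To see this for
$kt\le1$, observe that the multiplier of $\varphi$ vanishes with its first
derivative at the walls. Its second and third $z$ derivatives are $O(k)$
and $O(k^2)$, while $\Pi=O(k)$ and $\Pi'=O(k+k^2)$. For $kt\ge1$ we have
$k|\Psi|+|\Psi'|\le C$, and the velocities and pressure generated by
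Eq.~(\ref{lin}) decay exponentially in $kt$. The inertial terms are covered
by Eq.~(\ref{gbound}). Equation~(\ref{spec}) then gives, for every $p$,
\begin{equation}
|\sigma(x,z)|_p\le C\,(\ell/t)^{1-h}.
\label{mom}
\end{equation}

The coordinates will be valid outside a thin random layer. For a small
constant $\kappa$, let
\[
\lambda(x)=\sup_{x'}\big(|f(x')-f(x)|/\kappa-|x'-x|\big).
\]
By scaling, the law of $\lambda/\ell$ is independent of $\ell$. It has all
moments, as one sees by summing Gaussian tails over dyadic shells and using
$h<1$. The triangle inequality gives $\lambda(x)\le2\lambda(x')+2|x-x'|$.
Let $\Lambda$ be $2\ell$ plus twice a smooth average of $\lambda$ over
radius $\ell$. Then $\Lambda\ge\lambda$, and $\Lambda/\ell$,
$\nabla\Lambda$ and $\ell\nabla^2\Lambda$ have bounded moments. Since
$|f(x')-f(x)|\le\kappa(\Lambda(x)+|x'-x|)$, we have
\begin{equation}
|F-f|\le C\kappa t,\quad|\nabla^jF|\le C\kappa t^{1-j}
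\quad\mbox{for }t>\Lambda(x).
\label{cone}
\end{equation}
We fix $\kappa$ so that $|F-f|\le t/2$ and $|F_z|\le1/2$ there. The map
$y=z+F(x,z)$ then sends the region $t>\Lambda$ one-to-one into $\Omega$,
with $t/2\le d\le5t/2$.

On the image we set $\psi_1=(3z^2-2z^3)e+\varphi$. By the chain rule, the
velocity $u^{(1)}=u[\psi_1]$ has horizontal and vertical parts
\[
u^{(1)}_x=\frac{Ue+\varphi_z}{1+F_z},\qquad
u^{(1)}_y=\nabla_xF\cdot u^{(1)}_x-\nabla_x\cdot\varphi .
\]
To first order in $F$ and $\varphi$, the potential is
$(3y^2-2y^3)e+\varphi-UFe$, which is Poiseuille flow plus its linear
response. The terms of order zero and one therefore cancel, mode by mode,
in $\nabla u^{(1)}-S-T$ and in the residual
\[
R=\nabla^2u^{(1)}+12e-\nabla p_1-\Rey\,u^{(1)}\cdot\nabla u^{(1)},
\]
where derivatives now refer to $(x,y)$. Each remaining term contains two
factors from Eq.~(\ref{sigma}), and any further factors are bounded by
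Eq.~(\ref{cone}). As $U=6t$ and each derivative costs $1/t$,
\begin{equation}
|\nabla u^{(1)}-S-T|+t|R|\le C\sigma^2 .
\label{core}
\end{equation}

Let $\chi$ be a smooth function of $t/\Lambda$, equal to one for
$t\ge3\Lambda$, and to zero for $t\le2\Lambda$ and off the image. The trial
flow is the admissible field
\begin{equation}
\tilde u=u[\psi_0+\chi(\psi_1-\psi_0)] .
\end{equation}
Call ${\cal L}$ the layer that remains when the image of $t>3\Lambda$ is
removed from $\Omega$. In it $d\le8\Lambda$. With
$\tau=\nabla u^{(1)}-S-p_1I$, we claim that
$Z=1+|\nabla\tilde u|+(\chi+d|\nabla\chi|)|\tau|$ obeys
\begin{equation}
\Big|\int_{\cal L}Z^m\,dy\Big|_p\le C\ell
\qquad\mbox{for all }m,p .
\label{layer}
\end{equation}
Suppose first that $\Lambda(x)$ is below a suitable small constant. The
opposite wall is then at a distance of order one, so $\psi_0=0$ in the
lower part of ${\cal L}$ and $\psi_0=e$ in the upper part. Hence
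$\psi_1-\psi_0$ and its gradient are at most $Ct^2(1+\sigma)$ and
$Ct(1+\sigma)$. This gives $Z=1$ off the support of $\chi$, and on it
\[
Z\le C(1+\sigma)^2(1+|\nabla\Lambda|^2+\Lambda|\nabla^2\Lambda|).
\]
The right side has bounded moments for $t\ge\ell$, and the probability that
$t\le3\Lambda$ decays faster than any power of $\ell/t$. The inequalities
of Minkowski and H\"older then give the bound $C\ell$. The event that
$\Lambda(x)$ exceeds the constant has probability smaller than any power of
$\ell$. It is negligible, since all moments of $Z$ are bounded by powers of
$1/\ell$. This proves Eq.~(\ref{layer}).

We can now evaluate the trial flow. The Jacobian is $1+O(\sigma)$, and the
range $\ell<t<3\Lambda$ contributes $O(\ell)$ to $\E\int|T|^2dz$. So
Eqs.~(\ref{mom}), (\ref{core}) and (\ref{layer}) yield
\begin{equation}
\|\nabla\tilde u-S\|=\sqrt J+O(\delta),\quad
J=\int_{t>\ell}\E|T|^2dz,
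\label{energy}
\end{equation}
where
\[
\delta^2=\ell+\int_\ell^1(\ell/t)^{4-4h}dt
\le C(\ell+\epsilon^4|\ln\ell|).
\]
To see how nearly it solves Eq.~(\ref{NS}), let $v$ be a difference of
admissible fields and define
\[
{\cal N}(\bar u;v)=\langle\nabla\bar u:\nabla v\rangle
-\Rey\,\langle(\bar u\cdot\nabla v)\cdot\bar u\rangle .
\]
Since $\langle S:\nabla v\rangle=0$ and $\nabla\cdot v=0$, we may replace
$\nabla\tilde u$ by $\chi\tau$ in ${\cal N}(\tilde u;v)$, up to terms
supported in ${\cal L}$. We integrate by parts and use
$\nabla\cdot S=-12e$, in which $f$ is not differentiated. The result is
\[
{\cal N}(\tilde u;v)=-\langle(\chi R+\tau\nabla\chi)\cdot v\rangle
+O(\sqrt\ell\,)\|\nabla v\| .
\]
Equations~(\ref{hardy}), (\ref{core}) and (\ref{layer}) then give
\begin{equation}
|{\cal N}(\tilde u;v)|\le C\delta\,\|\nabla v\| .
\label{res}
\end{equation}
The Stokes flow $u_S$ satisfies $\langle\nabla u_S:\nabla v\rangle=0$.
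Taking $\Rey=0$ and $v=\tilde u-u_S$ shows that $\|\nabla v\|\le C\delta$.
By Eqs.~(\ref{square}) and (\ref{energy}),
\begin{equation}
\sqrt X=\sqrt J+O(\delta).
\label{XJ}
\end{equation}

The first two lines of Eq.~(\ref{wide}) follow. The kernel is $O(k^2)$ at
small $k$. At large $k$ it is $144k+O(1)$ for $n=1$ and $108k+O(1)$ for
$n=2$. For $h>1/2$ the integral (\ref{A}) therefore converges, and
$J/\epsilon^2\to A$ by Eq.~(\ref{TK}) and monotone convergence, while
$\delta=o(\epsilon)$. For $h=1/2$ we use $|\hat T|\le C\min(k,1/t)$. The
modes $k>1/\ell$ contribute $O(\ell)$ to $J$, and restoring the range
$t<\ell$ for the other modes also changes it by $O(\ell)$. Thus
\[
J=\ell c_n\int_0^{1/\ell}\frac{K\,dk}{k^2}+O(\ell)
=A_*\ell\ln(1/\ell)+O(\ell),
\]
because $c_1=1/\pi$ and $c_2=1/2$. In this case $\delta^2=O(\ell)$, which
is again negligible.

For $h<1/2$ the wall layer matters as much as the linear response, and
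Eq.~(\ref{XJ}) gives only $X\le C\ell$. To find the amplitude we magnify
the Stokes flow near the lower wall, $u_\ell=u_S(\ell x,\ell y)/6\ell$. The
lower half of the joint contributes to $X$ the amount
\[
36\ell\;\E\int_0^{1/2\ell}
|\nabla u_\ell-(1-2\ell s)\,e\otimes e_y|^2\,ds,
\]
computed over a wall of unit topothesy. The integral is bounded, so every
sequence $\ell\to0$ has a subsequence along which $u_\ell$ converges weakly
on each layer of bounded $s$. The limit competes in Eq.~(\ref{b}). Lower
semicontinuity, applied to both walls, gives $b<\infty$ and
$\liminf X/\ell\ge72b$. The same compactness shows that the minimum in
Eq.~(\ref{b}) is attained. If it were zero, a linear shear flow would
vanish on the wall, and the wall would be flat. Hence $b>0$.

For the matching upper bound we graft the minimizer onto $\tilde u$, built
with $\Rey=0$. Equations~(\ref{mom}), (\ref{core}) and (\ref{layer}) give,
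for $h<1/2$ and $m\ge1$,
\begin{equation}
\begin{split}
\langle{\bf 1}_{d>m\ell}\,|\nabla\tilde u-S|^2\rangle
&\le C\ell\,m^{2h-1},\\
\langle|\nabla\tilde u-S|^4\rangle&\le C\ell .
\end{split}
\label{tail}
\end{equation}
Let $u_*$ be the minimizer, rescaled to topothesy $\ell$ and shear rate
$6$. Fix a large $M$ and put $r=M\ell$. Call $x$ {\it regular} if, over the
ball of radius $2r$ about it, $f$ oscillates by at most $r/4$ and the
integral of $|\nabla u_*|^2$ over $0<s<3r$ is at most $Mr^{n+1}$. Let
$\omega$ be the indicator of $\{x\mbox{ regular},\,s<2r\}$, smoothed over
radius $r/4$. Then $|\nabla^j\omega|\le Cr^{-j}$, and $\omega=0$ for
$s\ge3r$. By the Gaussian tail and Markov's inequality, $\omega=1$ on the
column $0<s<r$ above a given $x$, except with probability $C/M$.

The difference $Y=u_*-\tilde u$ equals $u[\Phi]$, where $\Phi$ is the
integral of its horizontal part upward from the wall. Adding
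$u[\omega\Phi]$ to $\tilde u$ leaves the flux unchanged, and turns
$\nabla\tilde u-S$ into
\begin{equation}
\omega(\nabla u_*-S)+(1-\omega)(\nabla\tilde u-S)+{\cal E}.
\label{graft}
\end{equation}
The error ${\cal E}$ is supported in $s<3r$, where
\[
|{\cal E}|\le C\Big(\frac{|\nabla\Phi|}{r}+\frac{|\Phi|}{r^2}\Big)
\le\frac Cr\int_0^{3r}|\nabla Y|\,ds .
\]
We split this integral at $s=\sqrt M\ell$ and apply the Cauchy-Schwarz
inequality, which gives
\[
\|{\cal E}\|^2\le C\big\langle
(M^{-1/2}+{\bf 1}_{s>\sqrt M\ell})\,{\bf 1}_{s<3r}\,|\nabla Y|^2\big\rangle .
\]
By Eq.~(\ref{tail}) and $b<\infty$, this is $\ell\,o_M(1)$. Here $o_M(1)$
tends to zero when first $\ell\to0$ and then $M\to\infty$. In the lower
half of the joint, the middle term of Eq.~(\ref{graft}) also has squared
norm $\ell\,o_M(1)$. For $s>\sqrt M\ell$ this is the first bound in
Eq.~(\ref{tail}). For smaller $s$ it follows from the second bound and the
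probability $C/M$. The first term has squared norm at most
$36b\ell+o(\ell)$. Grafting at both walls, we obtain an admissible field
$\hat u$ with
\begin{equation}
\|\nabla\hat u-S\|^2\le[72b+o_M(1)]\,\ell .
\label{hat}
\end{equation}
This completes the proof of Eq.~(\ref{wide}) at $\Rey=0$.

We now include inertia, with $n=1$. Uniqueness is not assumed, so the
solution $u$ may depend on further randomness, provided it is jointly
stationary with the wall. Its conditional mean given the wall is
admissible, and hence $G(\Rey)\ge G(0)$. Let $\bar u$ be admissible and
$v=u-\bar u$, with $\|\bar u\|_4$ and $\|\,|\bar u||v|\,\|$ finite. Then
\begin{equation}
\|\nabla v\|^2-\Rey\,\langle(v\cdot\nabla v)\cdot\bar u\rangle
=-{\cal N}(\bar u;v).
\label{id}
\end{equation}
To prove this, cut off the stream function of $v$ over unit intervals at
$x=\pm L$, test Eq.~(\ref{NS}) with the resulting field, and divide by
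$2L$. The term $(u\cdot\nabla v)\cdot v$ is a divergence and contributes
only at the ends. All end terms are finite and have laws independent of
$L$, so they disappear in probability. The ergodic theorem applies to the
other terms and gives Eq.~(\ref{id}).

In a simply connected plane domain, every $v\in H^1_0$ satisfies
$\int|v|^2/{\rm dist}^2\le16\int|\nabla v|^2$, with ${\rm dist}$ the
distance to the boundary \cite{Anc86}. A slowly varying cutoff carries this
over to means. Equation~(\ref{hopf}) then gives
\begin{equation}
\|\,|u_0||v|\,\|\le4C_0\nu\|\nabla v\| .
\label{small}
\end{equation}
With $\bar u=u_0$ and $8C_0\nu\Rey\le1$, Eq.~(\ref{id}) yields
$\|\nabla v\|\le2\|\nabla u_0\|+2\Rey\|u_0\|_4^2$. Thus
$G(\Rey)\le C\langle(d_-+d_+)^{-4}\rangle$. For $\ell\ge1$ this is at most
$C\xi^{-4}$, because compressing $x$ by the factor $\xi$ reduces distances
by at most that factor. This extends Eq.~(\ref{narrow}) as claimed.

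The same estimate shows that stationary solutions exist. As in
Ref.~\cite{Lad83}, it gives solutions in $|x|<L$ with boundary values
$u_0$, and their expected dissipation is $O(L)$. We translate them by a
distance chosen uniformly in $(-L,L)$ and take a limit in law, using the
local compactness of $H^1$ in $L^4$.

For wide joints we need a comparison field that makes the left side of
Eq.~(\ref{id}) coercive, even at the rare places where the wall is very
rough. Start from $\bar u=\tilde u$, built with the given $\Rey$, if
$h\ge1/2$, and from $\bar u=\hat u$ if $h<1/2$. The integral of
$|\nabla\bar u-S|^2$ over a unit length of joint has all norms $|\cdot|_p$
bounded by $C\epsilon$. For $\tilde u$ this follows from Eqs.~(\ref{mom}),
(\ref{core}) and (\ref{layer}). For $\hat u$ we also use the energy bound
at regular points, and $C$ depends on $M$.

Fix a small $\eta$. Call $x$ {\it good} if, within distance $4/\eta$ of it,
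both the oscillation of $f$ and the integral of $|\nabla\bar u-S|^2$ are at
most $\eta$. Let $\theta(x)$ be the indicator of the good set, smoothed
over radius $1/\eta$. With $\bar\psi$ the stream function of $\bar u$, put
\begin{equation}
\begin{split}
u'&=u[\psi_0+\theta(\bar\psi-\psi_0)]\\
&=\theta\bar u+(1-\theta)u_0-\theta_x(\bar\psi-\psi_0)\,e_y .
\end{split}
\label{uprime}
\end{equation}
The probability that $\theta\ne1$ somewhere on a unit interval is smaller
than any power of $\ell$. By the moment bounds and the Sobolev inequality,
so are $\|\nabla(u'-\bar u)\|$ and $\|u'-\bar u\|_4$. We claim that
\begin{equation}
\frac{\langle(v\cdot\nabla v)\cdot u'\rangle}{\|\nabla v\|^2}
\le\frac1{\Rey_E}+4C_0\nu+C\sqrt\eta .
\label{coer}
\end{equation}
The part $(1-\theta)u_0$ is covered by Eq.~(\ref{small}). On a unit cell
that meets the support of $\theta$, the field $\bar u$ is within
$C\sqrt\eta$ in $H^1$ of a flat Poiseuille flow extended by zero. So
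$\theta(\bar u-U(s)e)$ and the last term of Eq.~(\ref{uprime}) are
$O(\sqrt\eta)$ in $L^4$ on every cell. By the Sobolev inequality they
contribute $C\sqrt\eta$.

It remains to treat the bounded field $\theta U(s)e$. We multiply the
stream function of $v$ by a smooth window $\zeta(x-x_0)$ of width
$\eta^{-1/2}$, with $\int\zeta^2=1$, and integrate both quadratic forms
over $x_0$. By the vertical Poincar\'e inequality, this changes them by
$O(\sqrt\eta)\|\nabla v\|^2$. If a window meets the support of $\theta$,
the localized field lies in a flat strip of width $1+\eta$. There
$\theta U(s)$ is uniformly within $C\sqrt\eta$ of $\theta(x_0)$ times the
unit-flux Poiseuille profile of that strip. Since $0\le\theta\le1$ and
Eq.~(\ref{Orr}) is scale invariant at fixed flux, Eq.~(\ref{coer}) follows.

For $\Rey<\Rey_E$ we now choose $\nu$ and $\eta$ small, and use $u'$ in
Eq.~(\ref{id}). With $v=u-u'$ this gives
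$\|\nabla v\|^2\le C|{\cal N}(u';v)|$. If $h\ge1/2$, Eq.~(\ref{res})
implies $\|\nabla v\|\le C\delta$. So Eq.~(\ref{XJ}) holds with the kernel
(\ref{KRe}). By Eq.~(\ref{gbound}) the added term contributes
$O(\epsilon^2)$ to $J$, which changes $A$ but not $A_*$.

If $h<1/2$, we estimate the two terms of ${\cal N}(\hat u;v)$ separately.
The viscous term equals $\langle\nabla(\hat u-u_S):\nabla v\rangle$, and
\[
\|\nabla(\hat u-u_S)\|^2=\|\nabla\hat u\|^2-G(0)=\ell\,o_M(1)
\]
by Eq.~(\ref{hat}). In the inertial term, $\hat u-\tilde u$ is supported in
$d<3r$, and its dissipation per cell is $O(\ell)$ in every norm
$|\cdot|_p$. The Poincar\'e inequality across this layer and the planar
inequality $\int|a|^4\le C\int|a|^2\int|\nabla a|^2$, localized to cells,
give $\|\hat u-\tilde u\|_4=O(\ell)$. Moreover
$\|d\,\tilde u\cdot\nabla\tilde u\|\le C\epsilon$, by Eq.~(\ref{layer}) and
the bound $|\tilde u\cdot\nabla\tilde u|\le Ct(\sigma+\sigma^2)$ outside
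${\cal L}$. By Eq.~(\ref{hardy}) the inertial term is therefore
$O(\epsilon)\|\nabla v\|$, and $\epsilon=o(\sqrt\ell\,)$ because $h<1/2$.
Hence $\|\nabla(u-u_S)\|^2=o(\ell)$, and $b$ is unchanged.

Finally, for $h>1/2$ the series for $g$ in powers of $\Rey$ has a radius of
convergence bounded below uniformly in $k$, and reversing the sign of
$\Rey$ conjugates $g$. Since the source in Eq.~(\ref{OS}) is not
identically zero,
\begin{equation}
A(h,\Rey)=A(h)+A_2(h)\Rey^2+O(\Rey^4),
\end{equation}
with $A_2>0$. This is the weak-inertia form of Ref.~\cite{Mei91}. At
leading order in the roughness, the cubic relation fitted in
Ref.~\cite{And06} thus has no Forchheimer term, and its cubic coefficient
is $A_2(h)(\ell/w)^{2-2h}$.

In summary, the resistance of a self-affine joint changes its scaling law
at $h=1/2$, and the cause lies at short wavelengths. The excess dissipation
at a distance $t\gg\ell$ from a wall is of order $(\ell/t)^{2-2h}$. For
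$h>1/2$ its integral is dominated by the scale of the opening, where
inertia acts. For $h<1/2$ it is dominated by the scale $\ell$, where the
flow is viscous, and the joint behaves as if each wall had advanced by
$b\ell$. For $h=0.8$ the flux deficit of a wide joint grows as $w^{2.6}$,
in place of the $w^{2.5}$ of Ref.~\cite{Dra00}. The fitted exponents
reported there, $2.43$ and, for the largest sample, $2.52$, come from
finite lattices, to which our limit does not directly apply. The
segment formula of that work does contain a higher-order term with the
exponent of Eq.~(\ref{narrow}), which we have shown to govern the regime
$w\ll\ell$. The numerical values of $b$ and $B$, the wide law above
$\Rey_E$, and the narrow and inertial regimes in three dimensions remain
open.

\begin{thebibliography}{99}

\bibitem{Man84}
B. B. Mandelbrot, D. E. Passoja, and A. J. Paullay, Nature {\bf 308}, 721
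(1984).

\bibitem{Sey20}
H. J. Seybold, H. A. Carmona, F. A. Leandro Filho, A. D. Ara\'ujo,
F. Nepomuceno Filho, and J. S. Andrade Jr., Phys. Rev. Fluids {\bf 5},
104101 (2020).

\bibitem{Dra00}
G. Drazer and J. Koplik, Phys. Rev. E {\bf 62}, 8076 (2000), Eqs.~(31) and
(33). There ``narrow'' means small compared with the total relief of the
sample, which includes our wide regime $w\gg\ell$.

\bibitem{Dra02}
G. Drazer and J. Koplik, Phys. Rev. E {\bf 66}, 026303 (2002).

\bibitem{And06}
J. S. Andrade Jr., A. D. Ara\'ujo, F. A. Oliveira, and A. Hansen,
arXiv:cond-mat/0608654 (2006).

\bibitem{Jin17}
Y. Jin, J. Dong, X. Zhang, X. Li, and Y. Wu, Int. J. Heat Mass Transfer
{\bf 105}, 443 (2017).

\bibitem{Wan79}
C.-Y. Wang, J. Appl. Mech. {\bf 46}, 462 (1979); J. Eng. Mech. Div. ASCE
{\bf 102}, 1088 (1976).

\bibitem{Kam10}
K. Kamrin, M. Z. Bazant, and H. A. Stone, J. Fluid Mech. {\bf 658}, 409
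(2010).

\bibitem{Bas08}
A. Basson and D. G\'erard-Varet, Commun. Pure Appl. Math. {\bf 61}, 941
(2008); M. Higaki, C. Prange, and J. Zhuge, arXiv:2106.09160; M. Higaki,
Y. Lu, and J. Zhuge, arXiv:2411.11653.

\bibitem{Mei91}
C. C. Mei and J.-L. Auriault, J. Fluid Mech. {\bf 222}, 647 (1991).

\bibitem{Skj99}
E. Skjetne, A. Hansen, and J. S. Gudmundsson, J. Fluid Mech. {\bf 383}, 1
(1999).

\bibitem{Rub89}
J. Rubinstein and S. Torquato, J. Fluid Mech. {\bf 206}, 25 (1989).

\bibitem{Orr07}
W. M'F. Orr, Proc. R. Irish Acad. A {\bf 27}, 69 (1907). The value is about
$88$ when based on the centerline velocity and the half width. Only the
definition (\ref{Orr}) is used here.

\bibitem{Ste70}
E. M. Stein, {\it Singular Integrals and Differentiability Properties of
Functions} (Princeton University Press, Princeton, 1970), Chap.~VI.

\bibitem{Hop41}
E. Hopf, Math. Ann. {\bf 117}, 764 (1941).

\bibitem{Dah86}
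B. E. J. Dahlberg, Proc. Amer. Math. Soc. {\bf 97}, 41 (1986).

\bibitem{Anc86}
A. Ancona, J. London Math. Soc. (2) {\bf 34}, 274 (1986).

\bibitem{Lad83}
O. A. Ladyzhenskaya and V. A. Solonnikov, J. Soviet Math. {\bf 21}, 728
(1983).

\end{thebibliography}
\end{document}
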